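\documentclass[11pt,a4paper]{article}

\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumptionBC}{Assumption $\mathrm{BC}(\kappa,\alpha)$}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cX}{c_{\X}}
\newcommand{\cY}{c_{\Y}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dif}{\,\mathrm{d}}

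\begin{document}

\title{Empirical Optimal Transport in Unbounded Settings:\\ A Short Primal Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A theorem of Staudt and Hundrieser turns convergence rates for the empirical optimal transport cost on bounded sets into rates that only require moment conditions.
We prove this theorem in full generality, with an explicit constant, by constructing a single transport plan.
Two observations shorten the argument.
The empirical cost has nonnegative bias, so only its upper deviations have to be estimated and duality is not needed.
Moreover, the bounded sub-problems can be solved at deterministic sample sizes, after which the variance of a binomial variable controls the remaining error.
The proof also covers arbitrary dependence between the two samples whenever the bounded rates do.
\end{abstract}

\section{Introduction}
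\label{sec:introduction}

Let $\mu\in\PC(\X)$ and $\nu\in\PC(\Y)$ be probability measures on Polish spaces, and let $c\colon\X\times\Y\to[0,\infty)$ be lower semi-continuous.
Writing $\CC(\mu,\nu)$ for the set of couplings, or transport plans, and $\pi c$ for $\int c\dif\pi$, the \emph{optimal transport cost} is
\begin{equation*}
  T_c(\mu,\nu)=\inf_{\pi\in\CC(\mu,\nu)}\pi c .
\end{equation*}
Under these conditions the infimum is attained \citep[Theorem~4.1]{villani}.
Given two independent samples $(X_i)_{i=1}^n\sim\mu^{\otimes n}$ and $(Y_j)_{j=1}^m\sim\nu^{\otimes m}$ with empirical measures $\hat\mu_n$ and $\hat\nu_m$, we study the estimation error
\begin{equation*}
  \Delta = T_c(\hat\mu_n,\hat\nu_m)-T_c(\mu,\nu).
\end{equation*}

\citet{SH} showed that bounds on $\EE|\Delta|$ for boundedly supported measures extend to all measures with enough moments.
Their framework consists of lower semi-continuous functions $\cX\colon\X\to[0,\infty)$ and $\cY\colon\Y\to[0,\infty)$ with
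\begin{equation}\label{eq:marginal}
  c(x,y)\le\cX(x)+\cY(y)\qquad\text{on }\X\times\Y,
\end{equation}
and a hypothesis on the sublevel sets $B_\X(r)=\{\cX\le r\}$ and $B_\Y(r)=\{\cY\le r\}$.
As usual, $\wedge$ and $\vee$ stand for minimum and maximum, $t_+=t\vee0$, and $\NN=\{1,2,\dots\}$.

\begin{assumptionBC}
Inequality \eqref{eq:marginal} holds, and the constants $\kappa>0$ and $\alpha\in(0,1/2]$ are such that
\begin{equation}\label{eq:BC}
  \EE\,\big|T_c(\hat\mu'_n,\hat\nu'_m)-T_c(\mu',\nu')\big|\le\kappa\,r\,(n\wedge m)^{-\alpha}
\end{equation}
whenever $r\ge1$, $\mu'\in\PC(B_\X(r))$, $\nu'\in\PC(B_\Y(r))$, and $n,m\in\NN$.
\end{assumptionBC}

The purpose of this article is a short proof of their main result \citep[Theorem~1.1]{SH}, which we state with an explicit constant.

\begin{theorem}[unbounded rates]\label{thm:main}
Suppose that $\BC(\kappa,\alpha)$ holds and that $K=1+\mu\cX^{s+\epsilon}+\nu\cY^{s+\epsilon}$ is finite for some $1<s\le2$ and $\epsilon>0$.
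Then, for all $n,m\in\NN$,
\begin{equation}\label{eq:main}
  \EE\,\big|T_c(\hat\mu_n,\hat\nu_m)-T_c(\mu,\nu)\big|
  \le
  \frac{4(\kappa+8)K^{1/s}}{1-2^{-\epsilon/s}}\;(n\wedge m)^{-\min(\alpha,\,(s-1)/s)}.
\end{equation}
\end{theorem}

Like the original proof, ours cuts an optimal plan into dyadic layers.
It differs in two respects.
First, we never bound the lower deviations of $\Delta$ directly.
Since $\EE\Delta\ge0$, they are on average no larger than the upper ones, so it is enough to exhibit one good plan between the samples.
Second, we do not apply \eqref{eq:BC} to the random number of observations in a layer.
We apply it to the \emph{expected} number, rounded up, using auxiliary points if the layer falls short.
The auxiliary points are then deleted from the plan, which can only lower its cost, and the little mass that remains unmatched is paid for by \eqref{eq:marginal}.

The argument has several further consequences, which are verified in Section~\ref{subsec:comments}.
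The first three have counterparts in \citet{SH}.

\begin{enumerate}[leftmargin=2em,label={\arabic*)}]
  \item\label{it:log}
  Logarithmic factors in \eqref{eq:BC} carry over to \eqref{eq:main}, and they disappear if $(s-1)/s<\alpha$.

  \item\label{it:one}
  The one-sample estimators $T_c(\hat\mu_n,\nu)$ and $T_c(\mu,\hat\nu_m)$ obey the same bound.

  \item\label{it:pieces}
  Inequality \eqref{eq:BC} is needed only for the marginals of bounded pieces of one optimal plan.
  If $n=m$, it is needed only for equal sample sizes.

  \item\label{it:dependence}
  Independence between the two samples enters only through \eqref{eq:BC}.
  If \eqref{eq:BC} holds for every joint law of two i.i.d.\ samples, then so does \eqref{eq:main}.
  This addresses a question left open in \citet[Section~6]{SH}.

  \item\label{it:epsilon}
  If $(s-1)/s\neq\alpha$, the rate in \eqref{eq:main} persists for $\epsilon=0$, with a different constant.
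\end{enumerate}

Section~\ref{sec:related} compares the proof with earlier work.
Section~\ref{sec:applications} illustrates the last two comments, and Section~\ref{sec:lower} shows that $\epsilon$ cannot always be dropped.
The complete proof of Theorem~\ref{thm:main} is in Section~\ref{subsec:proof}, which can be read directly after this introduction.
Section~\ref{sec:discussion} concludes.

\section{Related work}
\label{sec:related}

For $\mu=\nu$ and powers of the Euclidean distance, rates under moment conditions were obtained through dyadic decompositions by \citet{DSS} and \citet{FG}, and under weak moment conditions by \citet{DM}.
For different measures, the bounded case was developed by \citet{chizat}, \citet{MNW}, and \citet{HSM}.
The second of these papers also treats light-tailed measures.

The closest work is that of \citet{SH}.
We take from it the decomposition of an optimal plan into dyadic layers and the device of drawing the layer of an observation before its position.
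Table~\ref{tab:comparison} lists the remaining components of that proof and what becomes of them here.
None of its lemmas is used below.

\begin{table}[ht]
  \centering\small
  \begin{tabular}{@{}p{0.19\textwidth}p{0.45\textwidth}p{0.28\textwidth}@{}}
    \toprule
    Task & \citet{SH} & This article\\
    \midrule
    Lower deviations
    & Strong duality, existence and $L^p$ bounds for dual solutions (Lemma~5.4), von Bahr--Esseen inequality (Lemma~5.7)
    & Reduced to upper deviations by $\EE\Delta\ge0$\\
    \addlinespace
    Error within a layer
    & Conditioning on both layer counts, inverse binomial moments (Lemma~5.9)
    & \eqref{eq:BC} at fixed sample sizes\\
    \addlinespace
    Unmatched mass
    & Composition bound (Lemma~5.1), multinomial estimate with a monotone majorant and a cut-off index (Lemma~5.8)
    & Completion of a matrix, binomial variance\\
    \bottomrule
  \end{tabular}
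  \caption{Components of the two proofs. Numbers refer to the arXiv version.}
  \label{tab:comparison}
\end{table}

\citet{KW25} extend the approach of Staudt and Hundrieser to the Gromov--Wasserstein distance, and they also control lower deviations by dual solutions.
For Euclidean power costs, \citet{KW26} give a primal argument that matches the midpoints of two samples from an optimal plan.
It uses an expansion of the cost together with the bounds of \citet{FG}, and it does not address the abstract setting of Theorem~\ref{thm:main}.

Our individual tools are standard.
The sign of the bias is a consequence of the convexity of $T_c$ \citep[Theorem~4.8]{villani} and is recorded, for instance, by \citet{PS}.
Transporting within cells and treating the leftover mass crudely is the usual subadditivity argument for random matchings \citep{BB}.
Comparing a random initial segment of an i.i.d.\ sequence with a deterministic one is familiar from de-Poissonization.
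Our contribution is to combine these tools so that the auxiliary estimates of the original proof become unnecessary.

\section{An application of the main theorem}
\label{sec:applications}

Let $c(x,y)=\|x-y\|^p$ on $\RR^d$ with $p\ge2$ and $d>4$.
For measures on the unit ball and $n=m$, \citet[Theorems~2.2 and~3.8]{HSM} prove $\EE|\Delta|\le C_{p,d}\,n^{-2/d}$ regardless of the dependence between the two samples.
This extends as follows.

\begin{corollary}[Euclidean rates for dependent samples]
In this setting, let $\mu,\nu\in\PC(\RR^d)$ have finite moments of order $q>p$, where $q\ne dp/(d-2)$.
For every joint law of $(X_i)_{i=1}^n\sim\mu^{\otimes n}$ and $(Y_j)_{j=1}^n\sim\nu^{\otimes n}$,
\begin{equation*}
  \EE\,\big|T_c(\hat\mu_n,\hat\nu_n)-T_c(\mu,\nu)\big|\lesssim n^{-2/d}+n^{-(q-p)/q},
\end{equation*}
with a constant determined by $p$, $q$, $d$, and the two moments.
\end{corollary}

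\begin{proof}
Take $\cX=\cY=2^p\|\cdot\|^p$.
Rescaling $B_\X(r)$ to the unit ball gives \eqref{eq:BC} with $\alpha=2/d$, for equal sample sizes and any dependence.
By comments \ref{it:pieces} and \ref{it:dependence}, this is all that is required.
If $q>dp/(d-2)$, apply Theorem~\ref{thm:main} with $s=d/(d-2)$ and $\epsilon=q/p-s$.
Otherwise, apply comment \ref{it:epsilon} with $s=q/p$.
\end{proof}

\section{A lower bound in the critical case}
\label{sec:lower}

Examples that match the exponents in \eqref{eq:main} are collected in \citet[Section~4]{SH}.
We only add that the exception in comment \ref{it:epsilon} is necessary, by a classical one-dimensional effect \citep{BGM}.

For $c(x,y)=|x-y|$ on $\RR$, the cost $T_c$ is the $L^1$ distance between distribution functions.
An empirical distribution function has pointwise variance at most $1/(4n)$, so $\BC(2,1/2)$ holds with $\cX=\cY=|\cdot|$.
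Let $\mu=\nu\in\PC([0,\infty))$ have distribution function $F(t)=1-(t\log t)^{-2}$ for $t\ge e$.
The second moment is finite, but Fatou's lemma and the central limit theorem give
\begin{equation*}
  \liminf_{n\to\infty}\sqrt n\;\EE\,T_c(\hat\mu_n,\hat\nu_n)
  \gtrsim\int_e^\infty\sqrt{F(t)(1-F(t))}\dif t=\infty .
\end{equation*}
The rate in \eqref{eq:main} therefore fails for $s=2$, $\alpha=1/2$, and $\epsilon=0$.

\section{Proof of the main result}
\label{sec:proof}

\subsection{Layer bound and rates}
\label{subsec:proof}

Throughout, $k=n\wedge m$ and $\mu\cX+\nu\cY<\infty$, so that $\Delta$ is integrable by \eqref{eq:marginal}.
We use the matrix form of the empirical problem,
\begin{equation}\label{eq:matrix}
  T_c(\hat\mu_n,\hat\nu_m)=\min_P\sum_{i,j}P_{ij}\,c(X_i,Y_j),
\end{equation}
where $P$ ranges over the nonnegative $n\times m$ matrices with row sums $1/n$ and column sums $1/m$.

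\begin{lemma}[upper deviations suffice]\label{lem:bias}
We have $\EE|\Delta|\le2\,\EE\Delta_+$.
\end{lemma}

\begin{proof}
The feasible matrices form a fixed polytope.
Enumerate its vertices and let $P$ be the first optimal one, which is a measurable choice.
The measure $A\mapsto\EE\sum_{i,j}P_{ij}\mathbf 1_A(X_i,Y_j)$ has marginals $\mu$ and $\nu$ and cost $\EE\,T_c(\hat\mu_n,\hat\nu_m)$.
Hence $\EE\Delta\ge0$, and the claim follows from $|\Delta|=2\Delta_+-\Delta$.
\end{proof}

Fix an optimal plan $\pi\in\CC(\mu,\nu)$ and put $R(x,y)=1\vee\cX(x)\vee\cY(y)$.
Define the layers and their masses by
\begin{equation*}
  A_l=\{2^{l-1}\le R<2^l\}\qquad\text{and}\qquad a_l=\pi(A_l),\qquad l\in\NN .
\end{equation*}
Indices with $a_l=0$ are omitted from now on.
The marginals $\mu_l$ and $\nu_l$ of $\pi(\,\cdot\,|A_l)$ are concentrated on $B_\X(2^l)$ and $B_\Y(2^l)$, and
\begin{equation}\label{eq:mixture}
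  \mu=\sum_la_l\mu_l,\qquad
  \nu=\sum_la_l\nu_l,\qquad
  \sum_la_lT_c(\mu_l,\nu_l)\le\pi c=T_c(\mu,\nu).
\end{equation}

\begin{proposition}[layer bound]\label{prop:layer}
Under $\BC(\kappa,\alpha)$,
\begin{equation}\label{eq:layer}
  \EE|\Delta|\le2\,\EE\Delta_+\le2(\kappa+8)\sum_l2^l\,a_l\,\lceil ka_l\rceil^{-\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Sampling.}
For each $l$, take i.i.d.\ sequences $X_{l,1},X_{l,2},\ldots\sim\mu_l$ and $Y_{l,1},Y_{l,2},\ldots\sim\nu_l$, all independent.
By \eqref{eq:mixture}, we may generate each observation by independently drawing a label $l$ with probability $a_l$ and taking the next unused term of the corresponding sequence.
The samples then consist of the points $X_{l,i}$ with $i\le N_l$ and $Y_{l,j}$ with $j\le M_l$, where $N_l\sim\Bin(n,a_l)$ and $M_l\sim\Bin(m,a_l)$.

Set $n_l=\lceil na_l\rceil$, $m_l=\lceil ma_l\rceil$, and $k_l=n_l\wedge m_l=\lceil ka_l\rceil$.
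Let $\hat T_l$ be the optimal transport cost between the empirical measures of $(X_{l,i})_{i\le n_l}$ and $(Y_{l,j})_{j\le m_l}$, and let $\Delta_l=\hat T_l-T_c(\mu_l,\nu_l)$.
These sample sizes are deterministic, so \eqref{eq:BC} gives
\begin{equation}\label{eq:within}
  \EE|\Delta_l|\le\kappa\,2^l\,k_l^{-\alpha}.
\end{equation}

\emph{The plan.}
Multiply an optimal $n_l\times m_l$ matrix for $\hat T_l$ by $a_l$.
Its row sums become $a_l/n_l\le1/n$ and its column sums $a_l/m_l\le1/m$.
Delete the rows $i>N_l$ and the columns $j>M_l$, which belong to unobserved points.
The remaining block costs at most $a_l\hat T_l$ because $c\ge0$.
Its mass is at least $a_l-D_l$, where
\begin{equation*}
  D_l=\frac{a_l}{n_l}(n_l-N_l)_++\frac{a_l}{m_l}(m_l-M_l)_+ .
\end{equation*}
Different blocks involve different observations.
Together they therefore form an $n\times m$ matrix whose row sums fall short of $1/n$ by amounts $u_i\ge0$ and whose column sums fall short of $1/m$ by amounts $v_j\ge0$.
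The deficits of all observations with label $l$, in both samples, add up to at most
\begin{equation*}
  U_l=\frac{N_l}{n}+\frac{M_l}{m}-2(a_l-D_l).
\end{equation*}
In particular, $U_l\ge0$.
The totals $\sum_iu_i$ and $\sum_jv_j$ have a common value $w$, and if $w>0$ we add $u_iv_j/w$ to each entry.
The resulting matrix is feasible in \eqref{eq:matrix}, and by \eqref{eq:marginal} the added cost is at most
\begin{equation*}
  \sum_iu_i\,\cX(X_i)+\sum_jv_j\,\cY(Y_j)\le\sum_l2^lU_l .
\end{equation*}
Thus $T_c(\hat\mu_n,\hat\nu_m)\le\sum_l(a_l\hat T_l+2^lU_l)$, and \eqref{eq:mixture} yields
\begin{equation}\label{eq:pathwise}
  \Delta_+\le\sum_l\big(a_l|\Delta_l|+2^lU_l\big).
\end{equation}

\emph{Expectations.}
Since $N_l$ has mean $na_l$ and variance at most $na_l$,
\begin{equation*}
  \EE(n_l-N_l)_+\le1+\EE|na_l-N_l|\le1+\sqrt{na_l}\le2\sqrt{n_l},
\end{equation*}
and likewise for $M_l$.
Hence $\EE U_l=2\,\EE D_l\le8a_lk_l^{-1/2}\le8a_lk_l^{-\alpha}$.
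Take expectations of the nonnegative terms in \eqref{eq:pathwise}, insert this bound and \eqref{eq:within}, and apply Lemma~\ref{lem:bias}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=\min(\alpha,(s-1)/s)$.
Since $\beta\le\alpha$ and $1-\beta\ge1/s$,
\begin{equation*}
  a_l\lceil ka_l\rceil^{-\alpha}\le a_l(ka_l)^{-\beta}\le k^{-\beta}a_l^{1/s}.
\end{equation*}
As $\pi R^{s+\epsilon}\le K$, Markov's inequality gives $a_l\le K2^{-(l-1)(s+\epsilon)}$.
Therefore
\begin{equation*}
  \sum_l2^la_l^{1/s}\le2K^{1/s}\sum_{l\ge1}2^{-(l-1)\epsilon/s}=\frac{2K^{1/s}}{1-2^{-\epsilon/s}},
\end{equation*}
and \eqref{eq:main} follows from \eqref{eq:layer}.
\end{proof}

\subsection{Verification of the comments}
\label{subsec:comments}

The proof of Theorem~\ref{thm:main} is now complete.
We turn to the additional claims of the introduction.

\begin{itemize}[leftmargin=2em]
  \item[\ref{it:log}]
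  Suppose that \eqref{eq:BC} holds with $\kappa h(n\wedge m)$ in place of $\kappa$, where $h$ is positive and nondecreasing.
  Since $k_l\le k$, inequalities \eqref{eq:within} and \eqref{eq:main} hold with $\kappa h(k)$ in place of $\kappa$.
  If $h(k)$ is a power of $\log(k+1)$ and $(s-1)/s<\alpha$, then $\BC(\kappa',(s-1)/s)$ holds for some $\kappa'$, and the theorem applies as stated.

  \item[\ref{it:one}]
  For random probability measures $\sigma$ and $\tau$, convexity of the transport cost gives $T_c(\EE\sigma,\EE\tau)\le\EE\,T_c(\sigma,\tau)$ \citep[Theorem~4.8]{villani}.
  Hence $\Delta'=T_c(\hat\mu_n,\nu)-T_c(\mu,\nu)$ satisfies $\EE\Delta'\ge0$ and $\Delta'\le\EE[\Delta\,|\,X_1,\dots,X_n]$.
  It follows that $\EE|\Delta'|\le2\,\EE\Delta'_+\le2\,\EE\Delta_+$, which is the quantity estimated in \eqref{eq:layer}.
  The other estimator is treated symmetrically.

  \item[\ref{it:pieces}]
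  We used \eqref{eq:BC} only in \eqref{eq:within}, for the pairs $(\mu_l,\nu_l)$ and the sizes $(n_l,m_l)$.
  If $n=m$, then $n_l=m_l$.

  \item[\ref{it:dependence}]
  The sampling step writes the first sample as a measurable function of its labels and its sequences $(X_{l,i})$, which take values in a Polish space.
  Given two samples with any joint law, enlarge the probability space and draw these labels and sequences from their regular conditional distribution given the first sample.
  Do the same for the second sample.
  Each side then has the same law as before, and only the dependence between the two sides has changed.
  In particular, $(X_{l,i})_{i\le n_l}\sim\mu_l^{\otimes n_l}$ and $(Y_{l,j})_{j\le m_l}\sim\nu_l^{\otimes m_l}$, so \eqref{eq:within} follows from the strengthened hypothesis.
  No other step of Section~\ref{subsec:proof} uses independence between the sides.
  Hence \eqref{eq:layer} remains valid, and with it \eqref{eq:main} and comment \ref{it:epsilon}.

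  \item[\ref{it:epsilon}]
  Let $\gamma=(s-1)/s\neq\alpha$.
  Finite moments of order $s$ give $a_l\lesssim2^{-ls}$.
  Use $\lceil ka_l\rceil\ge ka_l$ if $2^{ls}\le k$, and $\lceil ka_l\rceil\ge1$ otherwise.
  Then \eqref{eq:layer} reduces to two geometric sums,
  \begin{equation*}
    \EE|\Delta|\lesssim k^{-\alpha}\sum_{2^{ls}\le k}2^{ls(\alpha-\gamma)}+\sum_{2^{ls}>k}2^{-ls\gamma}\lesssim k^{-\alpha}+k^{-\gamma},
  \end{equation*}
  with constants determined by $\kappa$, $\alpha$, $s$, and the moments.
\end{itemize}

\section{Discussion}
\label{sec:discussion}

Inequality \eqref{eq:layer} explains both regimes of Theorem~\ref{thm:main}.
Each layer contributes at most a constant times the product of its cost scale $2^l$, its mass $a_l$, and the bounded rate at its expected sample size.
For light tails, the first layers dominate this sum and produce the rate $k^{-\alpha}$.
For heavy polynomial tails, the dominant layers are those that expect about one observation, and they produce the rate $k^{-(s-1)/s}$.

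Two questions are not settled here.
For dependent samples we assume the bounded rate under dependence, and we do not know whether it follows from the independent version.
In the one-sample case, the layers still involve the tails of both measures, so the proof does not show when the moment condition on the unsampled measure can be weakened, as asked by \citet{SH}.

\end{document}
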